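# Lott's scalar–mean curvature rigidity theorem without boundary value problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Lott's extension of the Llarull and Goette–Semmelmann theorems to manifolds with boundary, including all its rigidity statements. We glue two copies of a spinor bundle by the Clifford product of the two unit normals, and we smooth the coefficients of the Dirac operator instead of the geometry. The only index theory needed is the ordinary Atiyah–Singer theorem on a closed manifold.

## 1. Introduction

We write $R$ for scalar curvature. The second fundamental form of a boundary is $A=\nabla\nu$, where $\nu$ is the outward unit normal, and $H=\operatorname{tr}A$. A map $f:(N,\partial N)\to(M,\partial M)$ is *spin* if $TN\oplus f^*TM$ admits a spin structure. Its $\widehat A$-degree is
$$\deg_{\widehat A}f=\int_N\widehat A(N)\,f^*[M,\partial M],$$
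where $[M,\partial M]$ is the fundamental cohomology class, twisted by the orientation bundle. Boundaries may be empty.

**Theorem** (Lott [10, Theorem 1.1]). *Let $N^n$ and $M^m$ be compact connected even-dimensional Riemannian manifolds with boundary. Let $f:N\to M$ be a smooth spin map that restricts to $\partial f:\partial N\to\partial M$. Suppose that*

- *$f$ is $\Lambda^2$-nonincreasing and $\partial f$ is distance-nonincreasing;*
- *$M$ has nonnegative curvature operator and $A_{\partial M}\ge0$;*
- *$R_N\ge f^*R_M$ and $H_{\partial N}\ge(\partial f)^*H_{\partial M}$;*
- *$\chi(M)\neq0$ and $\deg_{\widehat A}f\ne0$.*

*Then $R_N=f^*R_M$ and $H_{\partial N}=(\partial f)^*H_{\partial M}$. Furthermore:*

*(a) If $0<\operatorname{Ric}_M<\frac12R_Mg_M$, then $f$ is a Riemannian submersion.*

*(b) If $\operatorname{Ric}_M>0$ and $f$ is distance-nonincreasing, then $f$ is a Riemannian submersion.*

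*(c) If $M$ is flat, then $N$ is Ricci-flat.*

### Earlier proofs

The closed case is due to Llarull [9] for spheres and to Goette and Semmelmann [5] in general.

Lott's proof rests on a local boundary condition for a twisted Dirac operator, and hence on the Fredholm and regularity theory of elliptic boundary problems. To compute the index, he deforms both metrics and the map to products near the boundary, lifts the reflection of the double using a Pin structure, and applies Kawasaki's orbifold index theorem. Wang, Xie and Yu [13] extend the theorem to polyhedral boundaries, again through the index of a boundary problem. The related results for warped products [2] and hemispheres [11] also use elliptic boundary problems.

Other methods are known for special targets.

- For a Euclidean ball, Gromov [6] doubles, smooths the metrics with control of the curvature, and takes a limit.
- For a hemisphere, Cecchini, Hanke and Schick [4, Theorem B] work on the unsmoothed double. They use distributional scalar curvature, and they develop index and Lichnerowicz formulas for $W^{1,p}$ metrics and Lipschitz bundles. The doubled target is smooth in their case.
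- For strictly convex Euclidean domains, Wang, Wang, Xie and Zhu [12] remove the spin hypothesis by a dimension descent through singular hypersurfaces.

### What is new

The contribution is a proof of the full theorem from two short propositions. Both concern pairs of spinors on $N$ whose boundary values differ by $J=\nu\hat\nu$, the Clifford product of the normals of $N$ and $M$.

1. For such a pair, the derivatives in the two boundary terms of the Lichnerowicz formula cancel pointwise. The remainder is estimated by the triangle inequality.
2. The same element $J$ glues the spin structures on the two halves of the double. Smoothing the coefficients of the doubled Dirac operator then produces almost harmonic pairs, and these suffice.

The smoothed operators need not come from any metric, and no curvature is computed for them. The proof therefore needs no elliptic boundary theory, no intrinsic Dirac operator on the boundary, no deformation of the metrics or the map, no Pin structure, no equivariant or orbifold index theorem, and no elliptic theory for rough coefficients.

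Several ingredients are borrowed. Doubling appears in [4, 6, 10], and the bundle we use appears in [5, 10, 13]. Up to conventions, Lott's boundary condition is an eigenbundle of $J$. Spinors are matched across a hypersurface by a spin transformation in [7], and a parallel spinor is obtained as a limit in [3]. The interior curvature estimate and its equality case are due to [5]; we prove them here in full.

## 2. Notation and standard facts

**We may assume that $M$ and $N$ are oriented.** If $M$ is not orientable, replace it by its orientation cover, and replace $N$ by a component of the pulled-back cover on which the $\widehat A$-degree is nonzero. The hypotheses persist, and the conclusions are local. Once $M$ is oriented, so is $N$, because $f$ is spin.

Let $E=E^+\oplus E^-$ be the complex spinor bundle of
$$V=TN\oplus f^*TM,$$
with the connection $\nabla$ induced by the Levi-Civita connections. We write Clifford multiplication as juxtaposition. A vector $v\in V$ acts as an odd skew-Hermitian operator with $v^2=-|v|^2$. We write $\langle\,,\rangle$ for the real part of the Hermitian product. The letters $e_i$ and $w_a$ denote orthonormal bases of $TN$ and $f^*TM$. The Dirac operator is $D=\sum_ie_i\nabla_{e_i}$.

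Regard the curvature operator of $M$ as a symmetric bilinear form $\mathcal R\ge0$ on $\Lambda^2TM$, so that $\operatorname{tr}\mathcal R=\frac12R_M$. Let $f^*\mathcal R$ be its pullback to $\Lambda^2TN$, and define a smooth function on $N$ by
$$\delta=\tfrac12f^*R_M-\operatorname{tr}f^*\mathcal R .$$
We have $n\ge m$, because $\deg_{\widehat A}f\ne0$. At any point, the singular value decomposition gives bases with $f_*e_a=\lambda_aw_a$, $\lambda_a\ge0$, for $a\le m$, and $f_*e_i=0$ for $i>m$. By hypothesis $\lambda_a\lambda_b\le1$ for $a\neq b$. If $s_{ab}\ge0$ is the sectional curvature of the plane $w_a\wedge w_b$, then
$$\delta=\sum_{a<b}s_{ab}\,(1-\lambda_a^2\lambda_b^2)\ \ge\ 0.\tag{1}$$

Besides basic facts about Sobolev spaces, we use two textbook results.

**The Lichnerowicz and Ricci identities** (see [8, §II.8]). Locally $E$ is the spinor bundle of $N$ twisted by that of $f^*TM$. Thus
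$$D^2=\nabla^*\nabla+\tfrac14R_N+K,\qquad K=-\tfrac12\sum_{i<j,\ a<b}\mathcal R(f_*e_i\wedge f_*e_j,\,w_a\wedge w_b)\,e_ie_jw_aw_b.\tag{2}$$
If $M$ is flat, the curvature $R^E$ of $\nabla$ satisfies the usual identity
$$\sum_ie_i\,R^E(e_i,v)=\tfrac12\operatorname{Ric}_N(v),\qquad v\in TN.\tag{3}$$

**The Atiyah–Singer theorem** ([1]; [8, §§III.12–13]). Let $X$ be a closed oriented manifold of even dimension, and let $W\to X$ be a continuous oriented real vector bundle of even rank. Suppose that $TX\oplus W$ has a continuous metric and a spin structure, with spinor bundle $S^+\oplus S^-$. Give $S^\pm$ smooth structures. Let $P^\pm:C^\infty(S^\pm)\to C^\infty(S^\mp)$ be smooth elliptic operators whose symbols are homotopic, through continuous elliptic symbols, to Clifford multiplication by $TX$. Then
$$\operatorname{ind}P^+=-\operatorname{ind}P^-=\pm\int_X\widehat A(TX)\,\widehat A(W)^{-1}e(W),\tag{4}$$
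where $e$ is the Euler class.

To read this off from the general theorem, note that the symbol class of $P^+$ is the restriction to $TX$ of the spin Thom class of $TX\oplus W$. That of $P^-$ is its negative. The Chern character of this class integrates over the fibres of $TX$ to $\pm e(W)\widehat A(TX\oplus W)^{-1}$. The index formula multiplies this by $\widehat A(TX)^2$ and integrates over $X$.

## 3. An inequality for matched pairs

Along $\partial N$, let $\nu\in TN$ be the outward unit normal of $N$, and let $\hat\nu\in f^*TM$ be the pullback of the outward unit normal of $M$. These are orthonormal sections of $V|_{\partial N}$. Put
$$J=\nu\hat\nu .$$
This is a unitary endomorphism of $E|_{\partial N}$ that preserves the grading.

A *matched pair* is a pair $\psi=(\psi',\psi'')$ of smooth sections of $E$ with
$$\psi''=J\psi'\quad\text{on }\partial N.$$
Operators act on pairs componentwise, and $|\psi|^2=|\psi'|^2+|\psi''|^2$.

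**Proposition 1.** *Every matched pair satisfies*
$$\int_N|D\psi|^2\ \ge\ \int_N|\nabla\psi|^2+\frac14\int_N(R_N-f^*R_M+\delta)|\psi|^2+\frac12\int_{\partial N}\big(H_{\partial N}-(\partial f)^*H_{\partial M}\big)|\psi|^2.\tag{5}$$

*Proof.* Take $e_n=\nu$ along $\partial N$. Integrating (2) by parts gives
$$\int_N|D\psi|^2=\int_N\Big(|\nabla\psi|^2+\tfrac14R_N|\psi|^2+\langle K\psi,\psi\rangle\Big)+\int_{\partial N}\langle B\psi,\psi\rangle,$$
where
$$B=-\nabla_\nu-\nu D=\sum_{i<n}e_i\,\nu\,\nabla_{e_i}.$$
We estimate the terms containing $K$ and $B$ pointwise.

*The interior term.* Since $\mathcal R\ge0$, we can write $\mathcal R=\sum_\alpha\omega_\alpha\otimes\omega_\alpha$ with 2-forms $\omega_\alpha$. Let $c$ denote the Clifford action of forms, so that $c(\omega)=\sum_{a<b}\omega(w_a,w_b)w_aw_b$. Then
$$K=-\tfrac12\sum_\alpha c(f^*\omega_\alpha)\,c(\omega_\alpha).$$
For any 2-form $\omega$, the operator $c(\omega)$ is skew-Hermitian and $c(\omega)^2=-|\omega|^2+c(\omega\wedge\omega)$. The first Bianchi identity says that $\sum_\alpha\omega_\alpha\wedge\omega_\alpha=0$, and this relation pulls back under $f$. Hence
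$$\begin{aligned}\langle K\psi,\psi\rangle&\ge-\tfrac14\sum_\alpha\big(|c(\omega_\alpha)\psi|^2+|c(f^*\omega_\alpha)\psi|^2\big)\\&=-\tfrac14\sum_\alpha\big(|\omega_\alpha|^2+|f^*\omega_\alpha|^2\big)|\psi|^2=-\tfrac14(f^*R_M-\delta)|\psi|^2 .\end{aligned}$$

*The boundary term.* For $i<n$, the operator $J$ anticommutes with $e_i\nu$, and
$$\nabla_{e_i}J=(A_{\partial N}e_i)\,\hat\nu+\nu\,(A_{\partial M}f_*e_i).$$
Since $\sum_{i<n}e_i\,(A_{\partial N}e_i)=-H_{\partial N}$, it follows that
$$BJ+JB=\sum_{i<n}e_i\,\nu\,(\nabla_{e_i}J)=H_{\partial N}J-Q,\qquad Q=\sum_{i<n}e_i\,(A_{\partial M}f_*e_i).$$

Let $w_1,\dots,w_{m-1}$ be principal directions of $\partial M$, with principal curvatures $\kappa_a\ge0$. Then
$$Q=\sum_{a<m}\kappa_a\,u_aw_a,\qquad u_a=\sum_{i<n}\langle f_*e_i,w_a\rangle e_i .$$
We have $|u_a|\le1$, because $\partial f$ is distance-nonincreasing. So the operator norm of $Q$ is at most $\sum_a\kappa_a=(\partial f)^*H_{\partial M}$.

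The operator $B$ differentiates only along $\partial N$, where $\psi''=J\psi'$. As $J$ is unitary,
$$\langle B\psi',\psi'\rangle+\langle B\psi'',\psi''\rangle=\langle(JB+BJ)\psi',J\psi'\rangle\ge\big(H_{\partial N}-(\partial f)^*H_{\partial M}\big)|\psi'|^2 .$$
Finally, $|\psi'|^2=\frac12|\psi|^2$ on $\partial N$. ∎

## 4. Almost harmonic matched pairs

Write $\|\cdot\|$ for the $L^2$ norm on $N$, and put $\|\psi\|_{H^1}^2=\|\psi\|^2+\|\nabla\psi\|^2$.

**Proposition 2.** *There is an $L^2$-convergent sequence of matched pairs $\psi_k$ with $\|\psi_k\|_{H^1}=1$ and $\|D\psi_k\|\to0$.*

*Proof.* **Gluing.** Let $X=N\cup_{\partial N}(-N)$ and $Y=M\cup_{\partial M}(-M)$ be the oriented doubles, with the smooth structures given by geodesic collars. The doubled metrics and the doubled map $F:X\to Y$ are continuous.

The bundle $TX\oplus F^*TY$ consists of two copies of $V$. They are glued along $\partial N$ by the map that reverses $\nu$ and $\hat\nu$ and fixes their orthogonal complement. This map is $v\mapsto JvJ^{-1}$. As a product of two unit vectors, $J$ lies in the spin group of $V$ at each point. It therefore glues the two copies of the spin structure of $V$ into a spin structure on $TX\oplus F^*TY$.

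The resulting spinor bundle $S=S^+\oplus S^-$ consists of two copies of $E$ glued by $J$. Give it the smooth structure defined by parallel transport along the normal geodesics of the two collars. Then every smooth section of $S$ restricts to a matched pair on the two halves.

**The index.** We evaluate (4) for $W=F^*TY$. The class $e(TY)$ has top degree on $Y$, so $\widehat A(W)^{-1}e(W)=F^*e(TY)$. Let $\mu',\mu''\in H^m(Y;\mathbb Q)$ be the relative fundamental classes of the two oriented halves of $Y$, extended by zero. Then
$$e(TY)=\chi(M)(\mu'+\mu'').$$
This is clear if $\partial M$ is empty. Otherwise $Y$ is connected, $\mu'=\mu''$, and $\chi(Y)=2\chi(M)$ because $\partial M$ is closed of odd dimension.

The map $F$ sends each half of $X$ to the corresponding half of $Y$ by $f$, and on the second half both orientations are reversed. Hence
$$\int_X\widehat A(TX)\,F^*e(TY)=2\,\chi(M)\deg_{\widehat A}f\ne0.\tag{6}$$

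**Smoothing the coefficients.** Fix a smooth connection $\nabla^0$ on $S$ that preserves the grading. On each closed half, $\nabla-\nabla^0$ is a smooth tensor, so it is bounded. The operator $D$, applied on each half, thus has the form
$$D=\sigma\circ\nabla^0+b .$$
Here $\sigma:T^*X\otimes S\to S$ is Clifford multiplication, which is continuous on $X$. The odd endomorphism $b$ is bounded, and it is smooth away from $\partial N$.

Choose smooth odd bundle maps $\sigma_k$ that converge uniformly to $\sigma$. Choose smooth functions $\eta_k:X\to[0,1]$ that vanish near $\partial N$ and converge pointwise to $1$ away from $\partial N$. Then
$$D_k=\sigma_k\circ\nabla^0+\eta_kb$$
is an odd operator with smooth coefficients on the closed manifold $X$.

For large $k$, the segment from $\sigma$ to $\sigma_k$ consists of elliptic symbols. By (4) and (6), one of the two graded parts of $D_k$ has positive index. So there is a smooth section $\psi_k$ of $S$ with $D_k\psi_k=0$ and $\|\psi_k\|_{H^1}=1$.

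By Rellich's theorem, we may pass to a subsequence that converges in $L^2$ to some $\psi$. Now
$$D\psi_k=(D-D_k)\psi_k=(\sigma-\sigma_k)\nabla^0\psi_k+(1-\eta_k)\,b\,(\psi_k-\psi)+(1-\eta_k)\,b\,\psi .$$
The first term tends to $0$ in $L^2$ because $\nabla^0\psi_k$ is bounded in $L^2$. The second does so because $b$ is bounded, and the third by dominated convergence. ∎

## 5. Proof of the theorem

Apply (5) to the pairs $\psi_k$ of Proposition 2. The left side tends to $0$. The three terms on the right are nonnegative, so each tends to $0$.

In particular $\|\nabla\psi_k\|\to0$. Hence $\psi_k$ converges in $H^1$ to a pair $\psi$ with $\nabla\psi=0$ and $\|\psi\|=1$. In a local frame, the equation $\nabla\psi=0$ reads $\partial_i\psi=-\Gamma_i\psi$ with $\Gamma_i$ smooth. So $\psi$ lies in every Sobolev space on $N$ and is smooth. Since $N$ is connected, $|\psi|$ is a positive constant.

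The boundary values of $\psi_k$ converge in $L^2(\partial N)$ by the trace theorem. The last two terms of (5) therefore vanish for $\psi$. By (1) and the curvature hypotheses, this gives
$$R_N=f^*R_M,\qquad H_{\partial N}=(\partial f)^*H_{\partial M},\qquad\delta=0 .$$
This proves the first assertion. By (1), the equation $\delta=0$ says that at every point
$$s_{ab}>0\ \Longrightarrow\ \lambda_a\lambda_b=1 .\tag{7}$$

**(b)** Here all $\lambda_a\le1$. For each $a$ we have $\sum_{b\neq a}s_{ab}=\operatorname{Ric}_M(w_a,w_a)>0$. By (7), $\lambda_a\lambda_b=1$ for some $b$, so $\lambda_a=1$. Thus $f$ is a Riemannian submersion.

**(a)** Let $\lambda_1$ be the largest singular value. We have
$$\sum_{1<a<b}s_{ab}=\tfrac12R_M-\operatorname{Ric}_M(w_1,w_1)>0 .$$
By (7), there are $1<a<b$ with $\lambda_a\lambda_b=1$. Then $\lambda_1^2=(\lambda_1\lambda_a)(\lambda_1\lambda_b)\le1$, and the argument for (b) applies.

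**(c)** Since $\psi$ is parallel, $R^E\psi=0$. By (3), $\operatorname{Ric}_N(v)\,\psi=0$ for every $v\in TN$. As $\psi$ vanishes nowhere, $\operatorname{Ric}_N=0$. ∎

## References

1. M. F. Atiyah and I. M. Singer, *The index of elliptic operators I, III*, Ann. of Math. 87 (1968), 484–530, 546–604.
2. C. Bär, S. Brendle, B. Hanke and Y. Wang, *Scalar curvature rigidity of warped product metrics*, arXiv:2306.04015.
3. S. Brendle, *Scalar curvature rigidity of convex polytopes*, Invent. Math. 235 (2024), 669–708.
4. S. Cecchini, B. Hanke and T. Schick, *Lipschitz rigidity for scalar curvature*, arXiv:2206.11796.
5. S. Goette and U. Semmelmann, *Scalar curvature estimates for compact symmetric spaces*, Differential Geom. Appl. 16 (2002), 65–78.
6. M. Gromov, *Four lectures on scalar curvature*, arXiv:1908.10612.
7. D. Kazaras, M. Khuri and M. Lin, *The positive mass theorem for creased initial data*, preprint, 2025.
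8. H. B. Lawson and M.-L. Michelsohn, *Spin Geometry*, Princeton University Press, 1989.
9. M. Llarull, *Sharp estimates and the Dirac operator*, Math. Ann. 310 (1998), 55–71.
10. J. Lott, *Index theory for scalar curvature on manifolds with boundary*, Proc. Amer. Math. Soc. 149 (2021); arXiv:2009.07256.
11. P. Shi, *Dirac eigenvalues and the hyper-hemispherical radius*, arXiv:2610.32117.
12. G. Wang, J. Wang, Z. Xie and B. Zhu, *Scalar-mean rigidity theorem and Llarull's theorem for nonspin manifolds*, arXiv:2609.15907.
13. J. Wang, Z. Xie and G. Yu, *On Gromov's dihedral extremality and rigidity conjectures*, arXiv:2112.01510.
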